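# A sharp second-order bound for the mean-field approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Augeri proved that the error of the mean-field approximation on the discrete cube is at most a universal constant times the Rademacher width of the gradients of the potential. We show that the optimal constant is 2, extend the bound to all product measures on $[-1,1]^n$, and strengthen it to an inequality that is quadratic, up to a logarithm, in the strength of the interaction. For Ising models the error $O(\sqrt n\,\|J\|_F)$ becomes $O(\|J\|_F^2\log(1+\sqrt n/\|J\|_F))$. On $d$-regular graphs, $O(n/\sqrt d)$ becomes $O(n\log d/d)$. For dense exponential random graphs on $N$ vertices, $O(N^{3/2})$ becomes $O(N\log N)$. These bounds hold at every temperature, and their orders are optimal, including the logarithms.

## 1. Introduction

Let $K=[-1,1]^n$ and let $\mu=\mu_1\otimes\dots\otimes\mu_n$ be a product probability measure on $K$. Put
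$$\Lambda_j(\theta)=\log\int e^{\theta x}\,d\mu_j(x),\qquad I(y)=\sum_{j=1}^n\Lambda_j^*(y_j),$$
where $*$ denotes the Legendre transform. The *mean-field gap* of a continuous function $f:K\to\mathbb R$ is
$$\Delta(f)=\log\int e^f\,d\mu-\sup_{y\in K}\{f(y)-I(y)\}.$$

A function is *multilinear* if it is affine in each variable. Every function on $\{-1,1\}^n$ has a unique multilinear extension. For multilinear $f$, the supremum above is the Gibbs variational problem restricted to product measures, so $\Delta(f)\ge0$.

Throughout, $\varepsilon$ is uniform on $\{-1,1\}^n$, $|\cdot|$ is the Euclidean norm, $\|\cdot\|_F$ is the Frobenius norm, and $H(\cdot|\cdot)$ is relative entropy.

### Previous results

**General potentials.** Bounds on $\Delta(f)$ through the complexity of $\nabla f$ were introduced by Chatterjee and Dembo [CD] and developed in [E1, Y, Au, A2]. To my knowledge, the best general bound is the main theorem of Augeri [A1]: if $\mu$ is uniform on $\{-1,1\}^n$ and $f$ is $C^1$, then
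$$\Delta(f)\le\kappa\, b(f),\qquad b(f):=\mathbb E\max_{x\in K}\langle\nabla f(x),\varepsilon\rangle. \tag{1}$$
The unspecified universal constant $\kappa$ comes from the majorizing measure theorem and the Bednorz–Latała theorem. For general measures on $[-1,1]$, [A1] obtains (1) assuming a transportation inequality that is saturated by tilts.

**Ising models.** Let $f(x)=\frac12\langle x,Jx\rangle+\langle\theta,x\rangle$, with $J$ symmetric and zero on the diagonal. Following [BM, JKM], Jain, Koehler and Risteski [JKR] proved $\Delta=O((n\|J\|_F)^{2/3})$. Inequality (1) improves this to $O(\sqrt n\|J\|_F)$. Eldan [E2] proved the incomparable spectral bound $\Delta=O(\mathcal S(J))$, where
$$\mathcal S(J)=\max\Big\{\sum_k\log\big(1+s_k|\lambda_k(J)|\big):\ s_k\ge0,\ \sum_k s_k\le n\Big\}.$$
Bounds that are quadratic in the interaction were known under convexity assumptions. Lacker, Mukherjee and Yeung [LMY] treat strongly log-concave measures on $\mathbb R^n$, and Lin [L] treats positive semidefinite couplings.

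### New results

For multilinear $h$, define the second-order width $B(h)\ge 0$ by
$$B(h)^2=\mathbb E\max_{x\in K}|\nabla^2h(x)\,\varepsilon|^2 .$$
Define also the increasing function
$$\Psi_n(B)=B^2\log\big(1+\sqrt n/B\big),\qquad \Psi_n(0)=0.$$

**Theorem 1.** *For every product probability measure $\mu$ on $K$, every $C^1$ function $g$ and every multilinear function $h$,*
$$\Delta(g+h)\le 2\,b(g)+2000\,\Psi_n(B(h)).$$

Taking $h=0$ gives (1) with $\kappa=2$ for every $\mu$. The main gain comes from the second term. Write $\eta=B(h)^2/n$. One always has $b(h)\le\sqrt n\,B(h)$, by (4) below, and the two sides have the same order for Ising models on regular graphs. Thus (1) gives an error $O(n\sqrt\eta)$, whereas Theorem 1 gives $O(n\eta\log(1/\eta))$ as $\eta\to0$.

Neither term can be improved.

**Theorem 2.** *Let $\mu$ be uniform on $\{-1,1\}^n$.*

*(a) The smallest constant for which (1) holds for all $n$ and all $C^1$ functions is $\kappa=2$.*

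*(b) There is a universal $c>0$ such that, for all $n\ge2$ and $1\le B\le\sqrt n$, some Ising potential $h$ satisfies $B(h)\le B$ and $\Delta(h)\ge c\,\Psi_n(B)$.*

For an Ising potential, $B(f)=\|J\|_F$. In this case we also prove a row-by-row bound with a small constant.

**Theorem 3.** *Let $f$ be an Ising potential as above, and let $r_j=(\sum_iJ_{ij}^2)^{1/2}$. For every product probability measure $\mu$ on $K$,*
$$\Delta(f)\le4\sum_{j:\,r_j>0} r_j^2\log(1+1/r_j)\le4\,\Psi_n(\|J\|_F).$$

For example, if $J$ is $\beta/d$ times the adjacency matrix of any $d$-regular graph, then
$$\Delta(f)\le\frac{4\beta^2n}{d}\log\Big(1+\frac{\sqrt d}{|\beta|}\Big).$$
The bound in [A1] is $O(|\beta|n/\sqrt d)$. The order $n\log d/d$ is attained at $\beta=1$ (Section 5).

When $\|J\|_{\rm op}$ is bounded, Theorem 3 also implies Eldan's bound $O(\mathcal S(J))$; see Section 4. His bound can still be smaller when $J$ has very large eigenvalues.

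Higher-order interactions gain in the same way. If $h=\sum_{|S|=k}J_S\prod_{i\in S}x_i$, Cauchy–Schwarz gives $B(h)^2\le k(k-1)\binom n{k-2}\sum_SJ_S^2$. For fixed $k$ and $\eta=n^{k-3}\sum_S J_S^2\to0$, Theorem 1 gives $O(n\eta\log(1/\eta))$. This compares with $O(n\eta^{1/3})$ from [JKR] and $O(n\eta^{1/2})$ from (1).

Our last application concerns exponential random graphs. A *graphon* is a symmetric measurable function $W:[0,1]^2\to[0,1]$. For a finite simple graph $F$, let
$$t(F,W)=\int_{[0,1]^{V(F)}}\prod_{ab\in E(F)}W(\omega_a,\omega_b)\,d\omega.$$
Graphs and symmetric matrices are identified with step functions. Fix finite simple graphs $F_1,\dots,F_m$ and real numbers $\beta_1,\dots,\beta_m$, and put
$$\mathcal E(W)=\sum_k\beta_k\,t(F_k,W),\qquad Z_N=\sum_Ge^{N^2\mathcal E(G)},\qquad \psi=\sup_W\Big\{\mathcal E(W)+\tfrac12\iint\mathsf s(W)\Big\}.$$
Here $G$ ranges over simple graphs on $\{1,\dots,N\}$, and $\mathsf s(p)=-p\log p-(1-p)\log(1-p)$.

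Chatterjee and Diaconis [CDi] proved that $N^{-2}\log Z_N\to\psi$. Chatterjee and Dembo [CD] bounded the normalized mean-field error by $O(N^{-1/5}(\log N)^{1/5})$ and asked for the sharp bound. Inequality (1) yields $O(N^{-1/2})$. The next theorem answers their question for fixed parameters.

**Theorem 4.** *There is a constant $C$, depending only on the $F_k$ and $\beta_k$, such that for all $N\ge3$,*
$$-\frac CN\le\frac{\log Z_N}{N^2}-\psi\le\frac{C\log N}N .$$
*For $\mathcal E=2t(K_{1,2},\cdot)-t(K_2\sqcup K_2,\cdot)-t(K_2,\cdot)$, the middle quantity is at least $\frac{\log N}{4N}-\frac CN$.*

### Method

We reveal the coordinates in random order, predict each one from its predecessors, and average the predictions over the order. The averaging lowers the entropy cost, and this gain pays for the energy error up to a second-order term.

The sequential use of the entropy chain rule goes back to Marton [M]; see [KP] for a recent use in nonlinear large deviations. Random conditioning was applied to mean-field bounds in [JKR]. Bounding conditional variances by explicit estimators is as in [EM]. The channel comparison in Lemma 7 is an instance of the "less noisy" order [PW, MP], and we prove it directly.

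## 2. A transport inequality

Theorem 1 follows from a statement about arbitrary measures.

**Proposition 5.** *Let $X\sim\nu$, where $H(\nu|\mu)<\infty$. There is a $K$-valued function $T=T(X)$ with the following properties.*

*(i) For every convex $\Phi:\mathbb R^n\to\mathbb R$, we have $\mathbb E\,\Phi(X-T)\le\mathbb E\,\Phi(2\varepsilon)$.*

*(ii) For every multilinear $h$,*
$$\mathbb E\,I(T)+\mathbb E[h(X)-h(T)]\le H(\nu|\mu)+2000\,\Psi_n(B(h)).$$

**Proof of Theorem 1.** Let $f=g+h$ and $d\nu\propto e^fd\mu$, so that $\log\int e^fd\mu=\mathbb Ef(X)-H(\nu|\mu)$. By the mean value theorem and (i),
$$\mathbb E[g(X)-g(T)]\le\mathbb E\max_{x\in K}\langle\nabla g(x),X-T\rangle\le2b(g).$$
Adding (ii) gives
$$\log\int e^fd\mu\le\mathbb E[f(T)-I(T)]+2b(g)+2000\,\Psi_n(B(h)).\qquad\square$$

In this section we construct $T$ and prove (i). Part (ii) is proved in Section 3. We need the following standard fact.

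**Lemma 6.** *If $\xi_1,\dots,\xi_n$ are martingale differences with $|\xi_j|\le c$, then $\mathbb E\Phi(\xi)\le\mathbb E\Phi(c\varepsilon)$ for every convex $\Phi$.*

*Proof.* Take $\varepsilon$ independent of $\xi$. Given the past, $\xi_n$ is centered and lies in $[-c,c]$. A convex function lies below its chord, so $\mathbb E\Phi(\xi)\le\mathbb E\Phi(\xi_1,\dots,\xi_{n-1},c\varepsilon_n)$. Fix $\varepsilon_n$ and use induction. $\square$

### Construction of $T$

For $A\subset\{1,\dots,n\}$, let $m^A=\mathbb E[X\mid (X_i)_{i\in A}]$. Let $U_1,\dots,U_n$ be independent uniform variables on $[0,1]$, independent of $X$. Set
$$A_t=\{i:U_i<t\},\qquad \mathcal F_t=\sigma\big(U,(X_i\mathbf 1_{i\in A_t})_i\big),\qquad m(t)=m^{A_t}=\mathbb E[X\mid\mathcal F_t].$$
Define
$$y_j(t)=m_j^{A_t\setminus\{j\}},\qquad Y_j=y_j(U_j),\qquad T=\mathbb E[Y\mid X].$$
Thus $Y_j$ is the conditional mean of $X_j$ given the coordinates that precede it in the order defined by $U$. The process $y_j(\cdot)$ does not depend on $U_j$, so
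$$T=\int_0^1\mathbb E[y(t)\mid X]\,dt. \tag{2}$$

**Proof of (i).** Given $U$, the variables $X_j-Y_j$, listed in increasing order of $U_j$, are martingale differences bounded by 2. Lemma 6 gives $\mathbb E\Phi(X-Y)\le\mathbb E\Phi(2\varepsilon)$. Since $X-T=\mathbb E[X-Y\mid X]$, Jensen's inequality gives (i). $\square$

### The entropy gain

Put
$$D(t)=\big(\mathbb E|y(t)-T|^2\big)^{1/2}\le2\sqrt n .$$
The Gibbs variational principle gives $H(\rho|\mu_j)\ge\Lambda_j^*(\int x\,d\rho)$ for every probability measure $\rho$ on $[-1,1]$. Apply the chain rule for relative entropy in the order defined by $U$, and average over $U$. This yields
$$H(\nu|\mu)\ge\mathbb EI(Y)=\int_0^1\mathbb EI(y(t))\,dt.$$

Each $\Lambda_j''$ is the variance of a measure on $[-1,1]$, so $\Lambda_j''\le1$. By Legendre duality, $I-\frac12|\cdot|^2$ is convex. Jensen's inequality for this function, applied to the average (2), gives
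$$H(\nu|\mu)\ \ge\ \mathbb EI(Y)\ \ge\ \mathbb EI(T)+\frac12\int_0^1D(t)^2\,dt. \tag{3}$$

## 3. The second-order estimate

Fix a multilinear $h$ and write $B=B(h)$. The seminorm $\|u\|_h=\max_{x\in K}|\nabla^2h(x)u|$ satisfies $\mathbb E\|\varepsilon\|_h^2=B^2$. Integrating the symmetric Hessian along a segment gives, for $z,z'\in K$ and $u\in\mathbb R^n$,
$$|\nabla h(z)-\nabla h(z')|\le\|z-z'\|_h,\qquad |\langle u,\nabla h(z)-\nabla h(z')\rangle|\le\|u\|_h\,|z-z'|. \tag{4}$$

Define $Z(t)\in K$ by $Z_j(t)=X_j$ for $j\in A_t$ and $Z_j(t)=T_j$ otherwise. Let $a(t)=\mathbb E[\nabla h(X)\mid\mathcal F_t]$.

**Lemma 7.** *For $0<t<1$ and $\frac12\le s<1$:*

*(a) $\mathbb E|\nabla h(Z(t))-\nabla h(X)|^2\le4B^2$.*

*(b) $\mathbb E\|X-m(s)\|_h^2\le4B^2$.*

*(c) $\mathbb E|\nabla h(X)-a(t)|^2\le8B^2/t$.*

*Proof.* (a) We have $X-Z(t)=(X-T)\mathbf 1_{A_t^c}$, with coordinatewise multiplication, and $A_t$ is independent of $(X,T)$. By (4) and Proposition 5(i), the left side is at most $4\,\mathbb E\|\varepsilon\mathbf 1_{A_t^c}\|_h^2$. By Jensen's inequality, this is at most $4B^2$.

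(b) Let $\xi_j=X_j(1-s^{-1}\mathbf 1_{j\in A_s})$. Given $X$, these variables are independent, centered and bounded by 1. Lemma 6 gives $\mathbb E\|\xi\|_h^2\le B^2$. Since $X-\xi$ is $\mathcal F_s$-measurable,
$$X-m(s)=\xi-\mathbb E[\xi\mid\mathcal F_s].$$
The triangle inequality and Jensen's inequality give (b).

(c) We compare two ways of observing $X$. Let $O_j=X_j$ if $j\in A_t$, and let $O_j$ be an erasure symbol otherwise. Let $S_1,\dots,S_n$ be signs that are conditionally independent given $(X,U)$, with conditional means $\sqrt t\,X_j$. We claim that, for every bounded real function $G=G(X)$,
$$\mathbb E\operatorname{Var}(G\mid O)\le\mathbb E\operatorname{Var}(G\mid S). \tag{5}$$

To prove this, replace $S_j$ by $O_j$ one coordinate at a time. Conditioning on the other $n-1$ observations changes the law of $X$, but does not change the law of $S_j$ or of $O_j$ given $X$. By the law of total variance, it therefore suffices to prove, for an arbitrary law of $X$ on $K$, that
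$$\operatorname{Var}(\mathbb E[G\mid S_j])\le\operatorname{Var}(\mathbb E[G\mid O_j]).$$
With $\gamma=\mathbb E[G\mid X_j]$, the right side equals $t\operatorname{Var}\gamma$. Since $S_j$ takes two values, $\mathbb E[G\mid S_j]$ is affine in $S_j$. So the left side equals
$$\frac{\operatorname{Cov}(G,S_j)^2}{\operatorname{Var}S_j}=\frac{t\operatorname{Cov}(\gamma,X_j)^2}{1-t(\mathbb EX_j)^2}\le t\operatorname{Var}\gamma,$$
by Cauchy–Schwarz and $\operatorname{Var}X_j\le1-(\mathbb EX_j)^2$. This proves (5).

Now let $X'$ be a conditionally independent copy of $X$ given $S$. Apply (5) to each coordinate of $\nabla h(X)$, noting that $O$ is $\mathcal F_t$-measurable. With (4), we get
$$\mathbb E|\nabla h(X)-a(t)|^2\le\tfrac12\mathbb E|\nabla h(X)-\nabla h(X')|^2\le\tfrac12\mathbb E\|X-X'\|_h^2\le2\,\mathbb E\|X-S/\sqrt t\|_h^2 .$$
The last step uses that $(X',S)$ and $(X,S)$ have the same law. Given $X$, the coordinates of $X-S/\sqrt t$ are independent, centered and bounded by $2/\sqrt t$. Lemma 6 completes the proof. $\square$

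**Proof of Proposition 5(ii).** Given $X$, the coordinates of $Z(t)$ are independent, with mean vector $tX+(1-t)T$. Each $\partial_jh$ is multilinear, so
$$\mathbb E[\nabla h(Z(t))\mid X]=\nabla h(tX+(1-t)T).$$
Write $s=s(t)=(1+t)/2$. Then
$$\mathbb E[h(X)-h(T)]=\int_0^1\mathbb E\langle X-T,\nabla h(Z(t))\rangle\,dt=\int_0^1(R_1+R_2+R_3)\,dt,$$
where
$$\begin{aligned}
R_1&=\mathbb E\langle X-y(s),\nabla h(Z(t))\rangle,\\
R_2&=\mathbb E\langle y(s)-y(t),\nabla h(Z(t))\rangle,\\
R_3&=\mathbb E\langle y(t)-T,\nabla h(Z(t))\rangle .
\end{aligned}$$

We will use the following observation repeatedly. The variables $X_j$, $T_j$, $y_j(t)$, $y_j(s)$ and $\partial_jh(Z(t))$ are functions of $X$ and $(U_i)_{i\ne j}$. For the last one, this holds because $\partial_jh$ does not depend on the $j$th coordinate. Hence, for $r<1$, multiplying a function of these variables by $\mathbf 1_{j\notin A_r}/(1-r)$ does not change its expectation.

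Let $w(t)=(t(1-t))^{-1/2}$, and note that $w\ge2$.

*The term $R_1$.* We have $(X_j-y_j(s))\mathbf 1_{j\notin A_s}=X_j-m_j(s)$. This has conditional mean zero given $\mathcal F_s$, and $m(t)$ is $\mathcal F_s$-measurable. Therefore
$$R_1=\frac1{1-s}\,\mathbb E\big\langle X-m(s),\ \nabla h(Z(t))-\nabla h(m(t))\big\rangle .$$
Moreover $Z(t)-m(t)=(T-y(t))\mathbf 1_{A_t^c}$, so $\mathbb E|Z(t)-m(t)|^2=(1-t)D(t)^2$. By the second inequality in (4), Lemma 7(b) and Cauchy–Schwarz,
$$R_1\le\frac2{1-t}\cdot2B\sqrt{1-t}\,D(t)\le4B\,w(t)D(t).$$

*The term $R_2$.* Let $v=(y(s)-y(t))\mathbf 1_{A_t^c}$. If $j\notin A_t$, then $A_t\subset A_s\setminus\{j\}$. The tower property thus gives $\mathbb E[v\mid\mathcal F_t]=0$, and so
$$R_2=\frac1{1-t}\,\mathbb E\big\langle v,\ \nabla h(Z(t))-a(t)\big\rangle .$$
Here
$$\mathbb E|v|^2=(1-t)\,\mathbb E|y(s)-y(t)|^2\le(1-t)(D(s)+D(t))^2.$$
By Lemma 7(a) and (c), the $L^2$ norm of $\nabla h(Z(t))-a(t)$ is at most $2B+\sqrt{8/t}\,B\le5B/\sqrt t$. Hence
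$$R_2\le5B\,w(t)\,(D(s)+D(t)).$$

*The term $R_3$.* By (2), $\int_0^1\mathbb E\langle y(t)-T,\nabla h(X)\rangle\,dt=0$. Subtracting this and using Lemma 7(a) gives
$$\int_0^1R_3\,dt\le2B\int_0^1D(t)\,dt\le B\int_0^1w(t)D(t)\,dt .$$

*Conclusion.* Let $\bar D(t)=\frac13\big(2D(t)+D(s(t))\big)$, which lies in $[0,2\sqrt n]$. The three bounds sum to
$$\mathbb E[h(X)-h(T)]\le15B\int_0^1w\bar D\,dt .$$
Since $\int_0^1D(s(t))^2dt\le2\int_0^1D^2dt$, convexity gives $\int_0^1\bar D^2dt\le\frac43\int_0^1D^2dt$. Combining these facts with (3) and maximizing pointwise in $\bar D$,
$$\begin{aligned}
\mathbb EI(T)+\mathbb E[h(X)-h(T)]-H(\nu|\mu)&\le\int_0^1\Big(15Bw\bar D-\tfrac38\bar D^2\Big)dt\\
&\le\int_0^1\min\{150B^2w^2,\ 30B\sqrt n\,w\}\,dt .
\end{aligned}$$
This is zero if $B=0$. Otherwise put $c=10B/\sqrt n$ and substitute $t=\sin^2(\vartheta/2)$, so that $w=2/\sin\vartheta$ and $w\,dt=d\vartheta$. The last integral equals
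$$600B^2\int_0^{\pi/2}\frac{d\vartheta}{\max\{\sin\vartheta,c\}}\le600B^2\int_0^{\pi/2}\frac{2\,d\vartheta}{2\vartheta/\pi+c}=600\pi B^2\log(1+1/c).$$
This is at most $2000\,\Psi_n(B)$. $\square$

## 4. Ising models

**Proof of Theorem 3.** Use the construction of Section 2 with $d\nu\propto e^fd\mu$. By the first inequality in (3), $\Delta(f)\le\mathbb E[f(X)-f(Y)]$. With $L=JX+\theta$,
$$f(X)-f(Y)=\langle X-Y,L\rangle-\tfrac12\langle X-Y,J(X-Y)\rangle .$$
The last term has mean zero, because martingale differences are orthogonal and $J$ has zero diagonal. Hence
$$\Delta(f)\le\sum_j\int_0^1\mathbb E\big[(X_j-y_j(t))L_j\big]\,dt. \tag{6}$$

Fix $j$ and $t$. Let $\mathcal G$ be generated by $U$ and the coordinates of $X$ in $A_t\setminus\{j\}$, and put $\tilde L=L_j-\mathbb E[L_j\mid\mathcal G]$. Given $X$, the $\mathcal G$-measurable estimator
$$\theta_j+t^{-1}\sum_{i\in A_t}J_{ji}X_i$$
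has mean $L_j$ and variance at most $r_j^2/t$. Therefore $\mathbb E\tilde L^2\le r_j^2/t$.

The variable $\tilde L$ is a function of $U$ and $(X_i)_{i\ne j}$. Given these variables, $X_j$ has mean $\Lambda_j'(L_j)$. Since $y_j(t)=\mathbb E[X_j\mid\mathcal G]$,
$$\mathbb E[(X_j-y_j(t))L_j]=\mathbb E[X_j\tilde L]=\mathbb E\Big[\big(\Lambda_j'(L_j)-\Lambda_j'(\mathbb E[L_j\mid\mathcal G])\big)\tilde L\Big].$$
The middle expression is at most $r_j/\sqrt t$. The last is at most $r_j^2/t$, because $\Lambda_j'$ is 1-Lipschitz. For $r>0$,
$$\int_0^1\min\Big\{\frac{r^2}t,\frac r{\sqrt t}\Big\}dt\le\int_0^1\frac{2r^2\,dt}{t+r\sqrt t}=4r^2\log(1+1/r).$$
With (6), this proves the first inequality. The second follows from concavity of the logarithm, with weights $r_j^2/\|J\|_F^2$, and from $\sum_jr_j\le\sqrt n\|J\|_F$. $\square$

**Comparison with earlier bounds.** For Ising potentials, Khintchine's inequality gives $b(f)=\mathbb E\|J\varepsilon\|_1\asymp\sum_jr_j$. So Theorem 3 replaces each $r_j$ in (1) by the smaller quantity $r_j^2\log(1+1/r_j)$.

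To compare with $\mathcal S(J)$, suppose $0<\|J\|_{\rm op}\le1$. Put $R=n/\|J\|_F^2$ and $s_k=R\lambda_k^2$, so that $\sum_ks_k=n$. By concavity,
$$\log(1+s_k|\lambda_k|)\ge\lambda_k^2\log(1+R|\lambda_k|).$$
The eigenvalues with $|\lambda_k|\ge1/(2\sqrt R)$ carry at least three quarters of $\|J\|_F^2$. Thus
$$\mathcal S(J)\ge\tfrac34\|J\|_F^2\log(1+\sqrt R/2)\ge\tfrac38\Psi_n(\|J\|_F).$$
Rescaling gives $\Psi_n(\|J\|_F)\le\frac83\max\{1,\|J\|_{\rm op}^2\}\,\mathcal S(J)$ for every $J$.

## 5. Optimality

From now on, $\mu$ is uniform on $\{-1,1\}^n$. In particular, $I(y)\ge|y|^2/2$.

**Proof of Theorem 2(a).** Theorem 1 shows that $\kappa=2$ works. For the converse, fix $\alpha\in(0,1)$ and $\lambda>0$, and put
$$G(x)=\lambda^{-1}\log\sum_je^{\lambda x_j},\qquad g_\delta(x)=-\operatorname{artanh}(\alpha)\sum_jx_j+\delta G(x).$$
Since $\nabla G$ is a probability vector, $b(g_\delta)\le\delta$ for $\delta>0$.

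We have $\Delta(g_0)=0$. The continuous function $g_0-I$ has the unique maximizer $y^0=(-\alpha,\dots,-\alpha)$ on $K$. The Gibbs measure $\nu_0$ of $g_0$ is the product measure with mean $y^0$. Differentiating both terms of $\Delta(g_\delta)$ at $\delta=0^+$ gives
$$\lim_{\delta\downarrow0}\frac{\Delta(g_\delta)}\delta=\int G\,d\nu_0-G(y^0)\ge1-2\Big(\frac{1+\alpha}2\Big)^n+\alpha-\frac{\log n}\lambda,$$
where we used $G(x)\ge\max_jx_j$. Let $\lambda\to\infty$, then $n\to\infty$, then $\alpha\to1$. The right side tends to 2. $\square$

The remaining lower bounds come from one lemma.

**Lemma 8.** *Let $P$ be an orthogonal projection of $\mathbb R^n$ of rank $k\ge1$ whose diagonal entries all equal $k/n$. Then $f_P(x)=\frac12|Px|^2-\frac k{2n}|x|^2$ is an Ising potential, $\sup_K(f_P-I)=0$, and*
$$\Delta(f_P)\ge\frac k4\Big(\log\frac nk-1\Big).$$

*Proof.* The matrix $P-\frac kn\mathrm{Id}$ has zero diagonal. The supremum is 0 because $f_P(y)\le|y|^2/2\le I(y)$, with equality at $y=0$.

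If $\Gamma\sim N(0,P)$, then
$$\int e^{|Px|^2/2}d\mu(x)=\mathbb E\exp\sum_j\log\cosh\Gamma_j.$$
Apply the Gibbs variational principle with the trial law $N(0,\sigma^2P)$, and use $\log\cosh z\ge z^2/2-z^4/12$. This gives
$$\log\int e^{|Px|^2/2}d\mu\ge\frac{k\sigma^2}2-\frac{k^2\sigma^4}{4n}-\frac k2(\sigma^2-1-\log\sigma^2).$$
For $\sigma^4=n/k$, the right side equals $\frac k4+\frac k4\log\frac nk$. Finally, $f_P=\frac12|Px|^2-\frac k2$ on $\{-1,1\}^n$. $\square$

**Proof of Theorem 2(b).** For $q\ge2$, let $\delta_q$ be the gap of the model on $q$ spins with $J_{ij}=1/q$ for $i\ne j$ and $\theta=0$. Lemma 8 with $k=1$ gives $\delta_q\ge\frac14(\log q-1)$. Also $\delta_q>0$, by strict Jensen's inequality: the potential is centered and nonconstant, and its mean-field value is 0. Hence $\delta_q\ge c_0\log q$ for a universal $c_0>0$.

Take $k=\min\{\lfloor B^2\rfloor,\lfloor n/2\rfloor\}\ge B^2/3$ and $q=\lfloor n/k\rfloor\ge2$. Let $h$ consist of $k$ disjoint copies of this model, with the remaining spins free. Then $B(h)^2\le k\le B^2$ and $\Delta(h)=k\delta_q$. Since
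$$1+\sqrt n/B\le1+n/k\le q+2\le q^2,$$
we obtain $\Delta(h)\ge\frac{c_0}6\Psi_n(B)$. $\square$

The same example settles the order for regular graphs. Take disjoint copies of the complete graph $K_{d+1}$ and raise the coupling from $1/(d+1)$ to $1/d$. The mean-field value is still 0, because the top eigenvalue of $J$ is 1. The free energy does not decrease, since it is convex in the coupling and has derivative zero at zero. Hence $\Delta\ge c_0\,n\log(d+1)/(d+1)$.

## 6. Exponential random graphs

**Proof of Theorem 4.** Constants in this section depend only on the $F_k$ and $\beta_k$. Let $n=\binom N2$, and identify vectors in $\mathbb R^n$ with symmetric $N\times N$ matrices with zero diagonal. For $x\in K$, set $W(x)_{ij}=(1+x_{ij})/2$ for $i\ne j$, and $W(x)_{ii}=0$. With $v_k=|V(F_k)|$, define
$$h(x)=\sum_k\beta_kN^{2-v_k}\sum_{\phi}\ \prod_{e\in E(F_k)}W(x)_{\phi(e)},$$
where $\phi$ ranges over injections $V(F_k)\to\{1,\dots,N\}$. The function $h$ is multilinear. Non-injective maps form an $O(1/N)$ fraction of all maps, so
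$$h(x)=N^2\mathcal E(W(x))+O(N)\qquad\text{uniformly on }K.$$

**Step 1: reduction to $\Delta(h)$.** For $y\in K$,
$$n\log2-I(y)=\sum_{i<j}\mathsf s(W(y)_{ij})=\frac{N^2}2\iint\mathsf s(W(y)).$$
Therefore $M_N:=n\log2+\sup_K(h-I)$ is at most $N^2\psi+O(N)$.

Conversely, given a graphon $W$, take independent uniform points $\omega_1,\dots,\omega_N\in[0,1]$ and put $y_{ij}=2W(\omega_i,\omega_j)-1$ for $i\neq j$. Then
$$\mathbb E[n\log2+h(y)-I(y)]=N^2\Big(\mathcal E(W)+\tfrac12\iint\mathsf s(W)\Big)+O(N),$$
uniformly in $W$. So $M_N=N^2\psi+O(N)$. Since $\log Z_N=n\log2+\log\int e^hd\mu+O(N)$, we obtain
$$\log Z_N-N^2\psi=\Delta(h)+O(N). \tag{7}$$
As $\Delta(h)\ge0$, this proves the general lower bound.

**Step 2: $B(h)^2=O(N)$.** For $x\in K$ and $u,z\in\mathbb R^n$, the quantity $\langle z,\nabla^2h(x)u\rangle$ is a fixed linear combination of terms
$$\Sigma=N^{2-v}\sum_\phi u_{\phi(e)}\,z_{\phi(e')}\prod_{e''\ne e,e'}W(x)_{\phi(e'')}.$$
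Here $e\ne e'$ are edges of one of the graphs $F_k$, which has $v\ge3$ vertices.

Write $e=\{a,b\}$ with $b\notin e'$. Fix the restriction $\sigma$ of $\phi$ to the other $v-2$ vertices, and sum over $i=\phi(a)$ and $j=\phi(b)$. No edge other than $e$ contains both $a$ and $b$. So this sum has the form $\sum_{i,j}u_{ij}p_i^\sigma q_j^\sigma$, with
$$|q^\sigma_j|\le1,\qquad |p^\sigma_i|\le|z_{\phi(e')}|.$$
Injectivity is enforced by $u_{ii}=0$ and by setting $p^\sigma$ and $q^\sigma$ to zero on the image of $\sigma$. The sum is at most $\sqrt N\,\|u\|_{\rm op}|p^\sigma|$ in absolute value.

There are at most $N^{v-2}$ choices of $\sigma$, and $\sum_\sigma|p^\sigma|^2\le2N^{v-3}|z|^2$. By Cauchy–Schwarz,
$$|\Sigma|\le N^{2-v}\sqrt N\,\|u\|_{\rm op}\,\big(N^{v-2}\cdot2N^{v-3}\big)^{1/2}|z|=\sqrt2\,\|u\|_{\rm op}|z| .$$
Thus $\|u\|_h\le C\|u\|_{\rm op}$.

A symmetric $N\times N$ matrix with zero diagonal and independent uniform signs above the diagonal satisfies $\mathbb E\|\varepsilon\|_{\rm op}^2=O(N)$ [V, §4.4]. Hence $B(h)^2=O(N)$. Theorem 1 gives $\Delta(h)=O(N\log N)$, and (7) gives the upper bound.

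**Step 3: sharpness.** Let $M$ be the $n\times N$ edge–vertex incidence matrix of the complete graph, and let $P$ be the orthogonal projection onto its range. Since $M^{\mathsf T}M=(N-2)\mathrm{Id}+\mathbf 1\mathbf 1^{\mathsf T}$, the rank of $P$ is $N$. Its diagonal is constant by symmetry. With $d_i=\sum_jx_{ij}$, we have, uniformly for $x\in K$,
$$\tfrac12|Px|^2=\frac1{2(N-2)}\Big(\sum_id_i^2-\frac{(\sum_id_i)^2}{2N-2}\Big)=N^2\Big(\tfrac12t(K_{1,2},x)-\tfrac14t(K_2,x)^2\Big)+O(N).$$
Off the diagonal, $x=2W(x)-1$, and the diagonal changes each density by $O(1/N)$. Expanding, the right side equals
$$N^2\Big(2t(K_{1,2},W(x))-t(K_2,W(x))^2-t(K_2,W(x))+\tfrac14\Big)+O(N).$$
Since $t(K_2\sqcup K_2,W)=t(K_2,W)^2$, the model in the theorem satisfies $h=f_P-N^2/4+O(N)$ uniformly on $K$. By Lemma 8,
$$\Delta(h)=\Delta(f_P)+O(N)\ge\tfrac14N\log N-O(N).$$
Together with (7), this completes the proof. $\square$
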